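\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}\newcommand{\fe}{\mathfrak e}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sect}[2]{\setcounter{section}{#1}\setcounter{subsection}{0}%
\section*{\S\ #1.\quad #2}}

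\title{\sf Multiplicity one for the discrete series\\ of semisimple symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The discrete series of a semisimple symmetric space $G/H$ is a sum of derived
functor modules in the fair range, each irreducible or zero. We prove that the
nonzero ones are pairwise inequivalent for every connected linear semisimple
group $G$. Thus the discrete part of $L^2(G/H)$ is multiplicity free. This was
known for the classical groups and was open for some small parameters of the
exceptional groups.
\end{abstract}

\sect{0}{Introduction}

Let $G$ be a connected real semisimple Lie group contained in a
complexification $G_\C$. Let $\sigma$ be an involution of $G$ and let $H$ be an
open subgroup of $G^\sigma$. We choose a Cartan involution $\theta$ commuting
with $\sigma$ and put $K=G^\theta$. The complexified Lie algebra has the
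eigenspace decompositions $\fg=\fk+\fs$ for $\theta$ and $\fg=\fh+\fr$ for
$\sigma$. A subscript $0$ indicates a real form.

The irreducible closed subspaces of $L^2(G/H)$ form the discrete series of
$G/H$. By [Flensted-Jensen 1980] and [Oshima-Matsuki 1984], they exist exactly
under the following condition.

\medskip
{\bf Assumption A}\quad Some maximal abelian subspace $\ft_0$ of $\fr_0$ lies
in $\fk_0$.
\medskip

Suppose that it holds and that $H$ is connected. A regular element
$\lambda\in\sqrt{-1}\ft_0^*$ defines a $\theta$-stable parabolic subalgebra
$\fq=\fl+\fu$, hence an open $G$-orbit in a generalized flag variety. If
$\lambda$ satisfies a lattice condition, a line bundle on this orbit gives a
derived functor module $V(\lambda)$. Oshima and Matsuki showed that the discrete
spectrum is the sum of the $V(\lambda)$, where $\lambda$ runs over a set
$\Lambda^+$ recalled in 1.1. Each $V(\lambda)$ is irreducible or zero by
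[Vogan 1988].

Put $\mu=\lambda+\rho(\fu)-2\rho(\fu\cap\fk)$. When $\mu$ is dominant for $K$,
it is the lowest $K$-type of $V(\lambda)$, and it determines $\lambda$.

{\it Example 1.}\quad Let $G=SL(2,\R)$ and let $H$ be the group of positive
diagonal matrices. Then $\lambda$ is a nonzero integer. The modules
$V(\pm\lambda)$ have the same infinitesimal character, and their lowest
$K$-types $\pm(|\lambda|+1)$ separate them.

{\it Example 2.}\quad Let $G=SO_0(10,2)$ and $H=SO_0(9,1)\times SO_0(1,1)$. The
roots of $\ft$ form a system of type $B_2$, and $\Lambda^+$ meets four chambers.
In one of them $\lambda=(a,b)$ with integers $a>b>0$, and $\mu=(a-3,b+4)$. For
$\lambda=(2,1)$, the weight $\mu$ is not dominant. The infinitesimal character
$(2,1,3,2,1,0)$ is singular and has crossed walls of the Weyl chamber in which
the family starts. Still, $V(\lambda)\neq0$ by Lemma 1.3.1 below.

\medskip
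{\bf Problem B}\quad Are the nonzero $V(\lambda)$, $\lambda\in\Lambda^+$,
pairwise inequivalent?
\medskip

An affirmative answer is the multiplicity one conjecture for the discrete
series. The closest earlier work is [Bien 1990], which uses
$\mathcal D$-modules. It proves the conjecture for the classical groups and
leaves open some special parameters for exceptional groups; see the account in
[van den Ban--Flensted-Jensen--Schlichtkrull 1997]. We know of no later
treatment of these cases. They have an extra difficulty. For four exceptional
pairs the center of $U(\fg)$ does not give all invariant differential operators
on $G/H$ ([Helgason 1992]). So one cannot assume that $\lambda$ is determined,
up to the restricted Weyl group, by the infinitesimal character.

We settle the problem in general.

\medskip
{\bf Theorem C}\ (Theorem 1.2.2)\quad {\it For every $G$ and $H$ as above, each
irreducible unitary representation of $G$ occurs at most once as a closed
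subspace of $L^2(G/H)$.}
\medskip

For the exceptional groups we obtain more. We leave out the rank one pair
$(\mathfrak f_4,\so_9)$, for which Theorem C is immediate.

\medskip
{\bf Theorem D}\ (Theorem 3.4.2)\quad {\it Let $\fg$ be simple and exceptional,
with $(\fg,\fh)\neq(\mathfrak f_4,\so_9)$. A nonzero $V(\lambda)$ determines
$\lambda\in\Lambda^+$ already as a $K$-module. Its lowest $K$-type is $\mu$,
except for one family in types $E_7$ and $E_8$, where it is $\mu$ plus a simple
root.}
\medskip

Here ``lowest'' has the meaning explained in 1.3. Theorem 3.4.2 also lists the
vanishing $V(\lambda)$.

Our plan comes from [Matumoto 2003], 2.9. There a statement on derived functor
modules of $U(m,n)$ is checked at a convenient parameter and carried across
walls in unit steps, each of which is a bijection on the irreducible modules
concerned. That method builds on [Vogan 1988] and [Trapa 2001]. We use such steps
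to carry a supposed isomorphism $V(\lambda)\cong V(\lambda')$ to parameters where
a $K$-type reveals $\lambda$. Irreducibility is preserved along the way by the
socle argument of [Matumoto 2003], Lemma 2.10.1. For the classical groups the
path may be long. It is constructed in \S 2, which gives an independent proof of
Bien's result. For the exceptional groups we show in \S 3 that no path is needed:
a nonzero $V(\lambda)$ is always at such a parameter, provided that we allow the
$K$-type to move by one root. The new cases of Theorem C are those of \S 3.

The use of the $K$-type $\mu$ goes back to [Flensted-Jensen 1980] and
[Schlichtkrull 1983]. Our two vanishing lemmas are of the kind found in
[Matsuki 1988]. We include proofs of all of these.

\sect{1}{General symmetric spaces}

\subsection{Notations}

Passing to a finite cover of $G/H$ only enlarges $L^2(G/H)$. So we assume that
$G_\C$ is simply connected and $H$ is connected, and we impose Assumption A. We
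write $\N=\{0,1,2,\dots\}$.

Put $T=\exp\ft_0$ and $L=Z_G(\ft_0)$. Then $L$ is connected and
$\fl=\ft\oplus(\fl\cap\fh)$. We regard $E=\sqrt{-1}\ft_0^*$ as a space of
characters of $\fl$ vanishing on $\fl\cap\fh$. The Killing form gives an inner
product on $E$, and we write
\[
 x_\alpha=2(x,\alpha)/(\alpha,\alpha)\qquad(x,\alpha\in E,\ \alpha\ne0).
\]
Let $\Sigma\subset E$ be the root system of $\ft$ in $\fg$, with Weyl group $W$.
Put
\[
 m_\alpha^+=\dim(\fg_\alpha\cap\fk),\qquad
 m_\alpha^-=\dim(\fg_\alpha\cap\fs),\qquad m_\alpha=m_\alpha^++m_\alpha^-.
\]
We call $\alpha$ {\it compact} if $m_\alpha^-=0$ and {\it noncompact} if
$m_\alpha^+=0$. In these two cases it is {\it pure}, and otherwise {\it mixed}.
It is {\it balanced} if $m_\alpha^+=m_\alpha^-$. The set
$\Sigma_c=\{\alpha\mid m^+_\alpha>0\}$ is the restricted root system of the pair
$(\fk,\fk\cap\fh)$. We fix a positive system $\Sigma_c^+$, and let $W_c$ be the
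Weyl group of $\Sigma_c$. An element of $E$ is {\it $K$-dominant} if it is
dominant for $\Sigma_c^+$.

A regular $K$-dominant $\lambda\in E$ defines a positive system
$\Sigma^+\supset\Sigma_c^+$ and a parabolic subalgebra $\fq=\fl+\fu$. Put
\[
 \rho=\rho(\fu),\qquad \rho_c=\rho(\fu\cap\fk),\qquad \mu=\lambda+\rho-2\rho_c.
\]
These lie in $E$, since $\sigma(\fu)$ is opposite to $\fu$. Note that $\rho_c$
does not depend on $\lambda$. Let $\Lambda^+$ be the set of regular $K$-dominant
$\lambda$ for which $\mu$ is the differential of a character of $T/(T\cap H)$.
The Cartan--Helgason lattice condition gives
\begin{equation}\label{even}
 \mu_\gamma\in2\Z\qquad(\lambda\in\Lambda^+,\ \gamma\in\Sigma_c).
\end{equation}

We fix a Cartan subalgebra of $\fl$ and a positive system for $\fl$, with half
sum $\rho_\fl$. Let $W_\fg$ and $W_\fl$ be the Weyl groups, and let $\mathsf P$
be the weight lattice of $\fg$. For $\lambda\in\Lambda^+$, the weight
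$\lambda-\rho=\mu-2\rho(\fu\cap\fs)$ exponentiates to $L\cap K$, hence to $L$. If
$\rank G=\rank K$, then $\lambda-\rho\in\mathsf P$. The elements of $T\cap H$
have order at most two. Hence $\lambda+2\nu\in\Lambda^+$ whenever
$\nu\in\mathsf P\cap E$ is dominant for $\Sigma^+$.

\subsection{Statement of the problem and the main result}

In the notation of [Vogan-Zuckerman 1984], put $V(\lambda)=A_\fq(\lambda-\rho)$.
Its infinitesimal character is $\lambda+\rho_\fl$. The parameter is in the fair
range, so the cohomological induction vanishes outside the degree
$\dim(\fu\cap\fk)$ ([Vogan 1984]). We use the following theorem.

\begin{thm}[{[Oshima-Matsuki 1984], [Vogan 1988]}]
The $K$-finite part of the algebraic sum of the irreducible closed subspaces of
$L^2(G/H)$ is isomorphic to $\bigoplus_{\lambda\in\Lambda^+}V(\lambda)$. Each
$V(\lambda)$ is irreducible or zero.
\end{thm}

So Theorem C amounts to the following statement, which is proved in 1.4, 2.4 and
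3.4.

\begin{thm}
If $\lambda,\lambda'\in\Lambda^+$ and $V(\lambda)\cong V(\lambda')\neq0$, then
$\lambda=\lambda'$.
\end{thm}

\subsection{$K$-types}

Let $\ft_K$ be a Cartan subalgebra of $\fl\cap\fk$. Fix a positive system
$\Delta_K^+$ for $(\fk,\ft_K)$ containing the roots of $\fu\cap\fk$, with half
sum $\rho_K$. Let $\chi$ be the Borel--Weil--Bott map. Thus $\chi(e^\eta)=0$ if
$\eta+\rho_K$ is singular, and $\chi(e^\eta)$ is $\det(w)$ times the $K$-type of
highest weight $\delta$ if $\eta+\rho_K=w(\delta+\rho_K)$. Blattner's formula
([Vogan 1981], Theorem 6.3.12) reads
\begin{equation}\label{blattner}
 V(\lambda)|_K=\chi\bigl(e^\mu\ch S(\fu\cap\fs)\bigr).
\end{equation}
Let $\chi_1$ be the same map for a standard Levi subgroup $K_1$ of $K$. If
$\chi_1(f)=0$ and $g$ is a character of $K_1$, then $\chi(fg)=0$.

Put
\[
 X(\lambda)=\{\delta|_\ft+2\rho_c\mid \delta\text{ is the highest weight of a
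 $K$-type of }V(\lambda)\}.
\]
This set depends only on the $K$-module $V(\lambda)$.

\begin{lem}
Let $\lambda\in\Lambda^+$.

{\rm(1)} If $z\in X(\lambda)$, then $z\in\lambda+\rho+\N\Sigma^+$ and
$z-2\rho_c$ is $K$-dominant.

{\rm(2)} If $\mu$ is $K$-dominant, then $\mu$ is a $K$-type of $V(\lambda)$.

{\rm(3)} Let $\alpha$ be a noncompact simple root of $\Sigma^+$ with
$m_\alpha=1$. If $\mu+\alpha$ is $K$-dominant, then it is a $K$-type of
$V(\lambda)$.
\end{lem}

\begin{proof}
Suppose that a weight $\eta$ of $S(\fu\cap\fs)$ contributes to $\delta$ in
\eqref{blattner}. Then $\zeta=\delta-\mu-\eta$ lies in $\N\Delta_K^+$.
Restricting to $\ft$ gives the first claim of (1). Each $\gamma\in\Sigma_c^+$ is
$(\beta-\sigma\beta)/2$ for some $\beta$ with
$\beta,-\sigma\beta\in\Delta_K^+$. This gives the second claim.

For (2) and (3), write $\delta=\mu+c\alpha$ with $c=0$ or $1$. Then
$\eta|_\ft+\zeta|_\ft=c\alpha$. As $\alpha$ is simple and is not in $\Sigma_c$,
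we get $\zeta|_\ft=0$. The $\ft$-weight $c\alpha$ occurs once in
$S(\fu\cap\fs)$. The corresponding $\ft_K$-weight is fixed by $-\sigma$, so it is
$c\alpha$. Hence $\zeta=0$, and $\delta$ has multiplicity one.
\end{proof}

We call $y\in X(\lambda)$ a {\it vertex} if $y$ is in the open chamber of
$\lambda$ and $X(\lambda)\subset y+\N\Sigma^+$. A vertex is the unique shortest
element of $X(\lambda)$. So it depends only on $V(\lambda)|_K$, and it
determines $\Sigma^+$ and $\rho$. This is our sense of a lowest $K$-type. By
Lemma 1.3.1, $\lambda+\rho$ is a vertex if $\mu$ is $K$-dominant.

\begin{lem}
Let $\alpha$ be a simple root of $\Sigma^+$ with $m^-_\alpha=m^-_{2\alpha}=0$.
Then $\mu_\alpha=\lambda_\alpha-\rho_\alpha$, and $V(\lambda)=0$ if this number
is negative.
\end{lem}

\begin{proof}
We have $\rho_\alpha=m_\alpha+2m_{2\alpha}=(\rho_c)_\alpha$, which gives the
formula. Let $K_1$ be the Levi subgroup of $K$ generated by $L\cap K$ and the
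roots $\pm\alpha$, $\pm2\alpha$. Then $\fu\cap\fs$ is a $K_1$-module. Consider
the line bundle of weight $\mu$ on the flag variety $K_1/(L\cap K)$. It has no
sections if $\mu_\alpha<0$. Its product with the anticanonical bundle is ample,
since $\mu_\alpha+2\rho_\alpha=\lambda_\alpha+\rho_\alpha>0$. By Kodaira's
theorem it has no higher cohomology. Hence $\chi_1(e^\mu)=0$, and
\eqref{blattner} vanishes.
\end{proof}

\subsection{Reduction to simple Lie algebras}

\begin{lem}
If $\fl$ is abelian, then $\mu$ is $K$-dominant for all $\lambda\in\Lambda^+$.
Hence Theorem 1.2.2 holds in this case.
\end{lem}

\begin{proof}
Here $\rho_c=\rho_K$. The weight $2\rho(\fu\cap\fs)$ is dominant, since the top
exterior power of $\fu\cap\fs$ is a highest weight line in $\bigwedge\fs$. For a
simple root $\beta$ of $\Delta_K^+$, the integer
$\langle\mu,\beta^\vee\rangle=\langle\lambda+\rho(\fu\cap\fs),\beta^\vee\rangle-1$
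is therefore greater than $-1$. So $\lambda+\rho$ is a vertex, and it determines
$\lambda$.
\end{proof}

Decompose $\fg$ into minimal ideals stable under $\sigma$ and $\theta$. Then $G$
is a direct product and $V(\lambda)$ is an outer tensor product, so we may treat
one factor at a time. Factors on which $\sigma$ is trivial play no role. If
$\sigma$ preserves a simple ideal and is nontrivial on it, the ideal meets $\ft$
and so is $\theta$-stable. If $\sigma$ exchanges two simple ideals, their sum
meets $\fl$ in an abelian subalgebra. Thus it remains to treat simple $\fg$ with
nonabelian $\fl$. We take the list of these pairs $(\fg,\fh)$, and their root
multiplicities, from [Helgason 1978], Chapter X, Table VI.

\sect{2}{The classical groups}

Subsections 2.1--2.3 apply to any $\fg$. In them we fix
$\lambda,\lambda'\in\Lambda^+$ with $\lambda'=w\lambda$ for some $w\in W$.

\subsection{Coherent families}

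Let $\xi\in\lambda+\rho_\fl+\mathsf P$. If $\xi$ is dominant and regular for
$\fl$, there is an irreducible finite-dimensional $L$-module of highest weight
$\xi-\rho_\fl-\rho$. Let $\Theta(\xi)$ be the Euler characteristic of its
cohomological induction from $\fq$, in the Grothendieck group, with the degree
$\dim(\fu\cap\fk)$ counted positively. Extend $\Theta$ to a
$W_\fl$-skew function on the whole coset. By [Vogan 1981], Lemma 7.2.9, we have:
\begin{itemize}
\item $\Theta(\xi)$ has infinitesimal character $\xi$, and it is zero if $\xi$
is $\fl$-singular;
\item $F\otimes\Theta(\xi)=\sum_\eta\Theta(\xi+\eta)$ for a finite-dimensional
module $F$, where $\eta$ runs over the weights of $F$ with multiplicity.
\end{itemize}
If $\nu\in2(\mathsf P\cap E)$ is dominant, then
$\Theta(\lambda+\nu+\rho_\fl)=[V(\lambda+\nu)]$.

Extend $w$ to an element $\tilde w\in W_\fg$ preserving the positive roots of
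$\fl$. Let $\Theta'(\xi)$ be the value at $\tilde w\xi$ of the family attached to
$\lambda'$. Then $\Theta'$ has the same two properties, and
$\Theta'(\lambda+\nu+\rho_\fl)=[V(w(\lambda+\nu))]$.

\subsection{Two kinds of steps}

Let $\xi,\xi'\in\lambda+\rho_\fl+\mathsf P$. We call $\xi\to\xi'$ a {\it wall
step} if $\langle\xi',\beta^\vee\rangle\geqslant0$ for every root $\beta$ of
$\fg$ with $\langle\xi,\beta^\vee\rangle\in\N$. Then $\xi$ and $\xi'$ are
integrally dominant for a common positive system, and $\xi'$ is at least as
singular as $\xi$. The usual translation principle takes the following form.

\begin{thm}[{[Speh-Vogan 1980], [Knapp-Vogan 1995] Chapter VII}]
For a wall step, the translation functor from $\xi$ to $\xi'$ sends the value of
a coherent family at $\xi$ to its value at $\xi'$. It sends irreducible modules
to irreducible modules or zero. Two irreducible modules with isomorphic nonzero
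images are isomorphic.
\end{thm}

We call $\xi\to\xi'$ a {\it rigid step} if $\xi-\xi'$ is a weight of
multiplicity one of some finite-dimensional module $F$, and every other weight
$\eta$ of $F$ satisfies both of the following conditions:
\begin{itemize}
\item $\xi-\eta$ is $\fl$-singular or is not in $W_\fg\xi'$;
\item $\xi'+\eta$ is $\fl$-singular or is not in $W_\fg\xi$.
\end{itemize}
The reverse of a rigid step is rigid, with $F^*$ in place of $F$.

We say that $\xi$ is {\it simple} if each of $\Theta(\xi)$ and $\Theta'(\xi)$ is
zero or the class of an irreducible module. We say that $\xi$ is {\it tied} if
$\Theta(\xi)=\Theta'(\xi)\neq0$.

\begin{lem}
Let $\xi\to\xi'$ be a wall step or a rigid step, and let $\xi$ be simple. Then
$\xi'$ is simple. If $\xi'$ is tied, so is $\xi$.
\end{lem}

\begin{proof}
For a wall step this is Theorem 2.2.1. For a rigid step, let $\Psi$ be the
functor $F^*\otimes(\cdot)$ followed by projection to the infinitesimal character
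$\xi'$. Let $\Phi$ be $F\otimes(\cdot)$ followed by projection to $\xi$. These
functors are exact and adjoint on both sides. By 2.1,
\[
 \Psi\Theta(\xi)=\Theta(\xi'),\qquad \Phi\Theta(\xi')=\Theta(\xi),
\]
and likewise for $\Theta'$. This proves the last claim.

Suppose that $\Theta(\xi)=[M]$ with $M$ irreducible, and put $Y=\Psi M$. Then
$\Phi Y\cong M$. So exactly one composition factor $Y_0$ of $Y$, counted with
multiplicity, survives $\Phi$. An irreducible submodule $Y_1$ of $Y$ survives,
because $\Hom(\Phi Y_1,M)=\Hom(Y_1,Y)\neq0$. By the other adjunction, every
irreducible quotient survives too. Thus $Y_0$ is the whole socle of $Y$, is a
quotient of $Y$, and has multiplicity one. It therefore splits off, and $Y=Y_0$.
The same argument applies to $\Theta'$.
\end{proof}

\subsection{Distant parameters}

\begin{lem}
Let $\nu_0\in\mathsf P\cap E$ be dominant for $\Sigma^+$. If
$\lambda+N\nu_0+\rho_\fl$ is tied for infinitely many even $N>0$, then
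$w\nu_0=\nu_0$.
\end{lem}

\begin{proof}
Put $\lambda_N=\lambda+N\nu_0$. Fix a dominant $\nu\in2(\mathsf P\cap E)$ such
that $\mu+\nu$ is $K$-dominant. Let $F$ be the irreducible module of highest
weight $\nu$.

Let $\eta\ne\nu$ be a weight of $F$ such that
$\xi=\lambda_N+\nu-\eta+\rho_\fl$ is $\fl$-regular. The highest weight line of
$F$ is $\fl$-stable, so $(\lambda_N,\nu-\eta)>0$. Hence the component of $\xi$ in
the center of $\fl$ is longer than $\lambda_N$. Its component in $[\fl,\fl]$ is
regular and integral, so it is at least as long as $\rho_\fl$. Thus $\xi$ is not
conjugate to $\lambda_N+\rho_\fl$.

It follows that the component of $F^*\otimes V(\lambda_N+\nu)$ with infinitesimal
character $\lambda_N+\rho_\fl$ is $V(\lambda_N)$. For the $N$ under
consideration this module is nonzero, and adjunction gives an embedding
\[
 V(\lambda_N+\nu)\hookrightarrow F\otimes V(\lambda_N).
\]
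The left side contains the $K$-type $\mu+N\nu_0+\nu$ by Lemma 1.3.1. Hence
$X(\lambda_N)$ contains an element $z_N=N\nu_0+O(1)$.

We also have $z_N\in X(w\lambda_N)$. Lemma 1.3.1\,(1) for $w\lambda_N$ gives
$(z_N,w\nu_0)\geqslant N(\nu_0,\nu_0)+O(1)$. So
$(\nu_0,w\nu_0)\geqslant(\nu_0,\nu_0)$, and $w\nu_0=\nu_0$.
\end{proof}

\subsection{Chains of steps}

The classical pairs with nonabelian $\fl$ are the following.
\[
\begin{array}{llll}
 &\fg&\fh&\fl\\ \hline
 {\rm AII}&\sll_{2n}&\spp_{2n}&\fs(\gl_2^{\,n})\\
 {\rm DIII}&\so_{2r}&\gl_r&\gl_2^{\,n}\text{ or }\gl_2^{\,n}\times\so_2\\
 {\rm AIII}&\sll_{2n+k}&\fs(\gl_n\times\gl_{n+k})&
   \fs(\gl_1^{\,2n}\times\gl_k),\ k\geqslant2\\
 {\rm BDI}&\so_{2n+k}&\so_n\times\so_{n+k}&\gl_1^{\,n}\times\so_k,\ k\geqslant3\\
 {\rm CII}&\spp_{4n+2k}&\spp_{2n}\times\spp_{2n+2k}&
   \gl_2^{\,n}\times\spp_{2k},\ k\geqslant0
\end{array}
\]
Let $F_0$ be the natural representation. In the last three cases write
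$\lambda=(a_1,\dots,a_n)$ with $a_1>\dots>a_n>0$. In standard coordinates,
$\lambda+\rho_\fl$ is then
\[
\begin{array}{ll}
 {\rm AIII}&(a_1,\dots,a_n;\ \tfrac{k-1}2,\tfrac{k-3}2,\dots,-\tfrac{k-1}2;\
   -a_n,\dots,-a_1),\\[2pt]
 {\rm BDI}&(a_1,\dots,a_n;\ \tfrac k2-1,\tfrac k2-2,\dots,\tfrac12\text{ or }0),\\[2pt]
 {\rm CII}&(a_1+\tfrac12,a_1-\tfrac12,\dots,a_n+\tfrac12,a_n-\tfrac12;\
   k,k-1,\dots,1).
\end{array}
\]
We call the entries belonging to $\gl_k$, $\so_k$ or $\spp_{2k}$ the {\it
string}, and the other entries {\it free}. In type CII all entries are integers,
since $\rank G=\rank K$.

\begin{lem}
In these three types, let $\xi\in\lambda+\rho_\fl+\mathsf P$ have the string
displayed above. In types {\rm BDI} and {\rm CII}, assume that its entries are
nonnegative. Let $c>0$, and suppose that $j\geqslant1$ free entries equal $c+1$.
Let $\xi'$ be obtained by changing all of them to $c$.

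{\rm(1)} If $c+1$ is not in the string, then $\xi\to\xi'$ is a wall step.

{\rm(2)} If $c+1$ is in the string and no free entry of $\xi$ equals $c$, then
$\xi\to\xi'$ is a rigid step.
\end{lem}

\begin{proof}
(1) The difference of two entries changes by at most one, and equal entries stay
equal. In types BDI and CII, the entries remain nonnegative and zero entries do
not move. This gives the condition for all roots.

(2) Take $F=\bigwedge^jF_0$. Since $c>0$, the string also contains $c$. Let
$\eta$ be a weight of $F$ with $\xi-\eta\in W_\fg\xi'$. In types BDI and CII, the
sum of the absolute values of the entries must drop by $j$. So $\eta$ lowers $j$
distinct entries by one each. In type AIII this holds for every weight of $F$.
If the lowered entries are $b_1,\dots,b_j$, comparison of the two multisets gives
\[
 \sum_i(x^{b_i}-x^{b_i-1})=j(x^{c+1}-x^c).
\]
Hence all $b_i$ equal $c+1$. Either $\eta=\xi-\xi'$, or the entry $c+1$ of the
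string is lowered. In the second case the string contains $c$ twice, and
$\xi-\eta$ is $\fl$-singular.

In the same way, if $\xi'+\eta\in W_\fg\xi$, then $\eta$ raises $j$ entries from
$c$ to $c+1$. The direction is forced because $c>0$. Either $\eta=\xi-\xi'$, or
the string acquires $c+1$ twice.
\end{proof}

By a {\it round} we mean lowering a given set of free entries by one, taking
their values in increasing order and moving equal entries together. If the set
consists of all the positive free entries and these stay positive, each move is
covered by Lemma 2.4.1. Indeed, when the value $c+1$ is reached, any free entry
equal to $c$ has already moved. In type AIII the negative entries can be raised
in the same way, by symmetry.

\begin{thm}
Theorem 1.2.2 holds if $\fg$ is simple and classical.
\end{thm}

\begin{proof}
Let $V(\lambda)\cong V(\lambda')\neq0$. The infinitesimal character determines
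the multiset of eigenvalues of $\lambda+\rho_\fl$ on $F_0$. In each of the five
types, remove the eigenvalues of the factor $\gl_k$, $\so_k$, $\spp_{2k}$ or
$\so_2$ on which $\lambda$ vanishes. What remains consists of the other
eigenvalues of $\lambda$, each shifted by $\pm\frac12$ in the case of
$\gl_2$-blocks. This determines $\lambda$ up to $W$. So $\lambda'=w\lambda$, and
$\lambda+\rho_\fl$ is tied.

For a suitable $\nu_0$ and every large even $N$, we construct a chain of wall
steps and rigid steps from $\lambda+N\nu_0+\rho_\fl$ to $\lambda+\rho_\fl$. Its
first term is simple by Theorem 1.2.1. By Lemma 2.2.2 all its terms are then
simple and tied, and Lemma 2.3.1 gives $w\nu_0=\nu_0$.

{\it Case 1: {\rm AII}, {\rm DIII}, or {\rm CII} with $k=0$.} Here
$|\langle\rho_\fl,\beta^\vee\rangle|\leqslant1$ for every root $\beta$. So
$\langle\lambda+\rho_\fl,\beta^\vee\rangle>-1$ for every positive root. With
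$\nu_0=2\rho$, a single wall step suffices. Since $\nu_0$ is regular, $w=1$.

{\it Case 2: {\rm AIII}, {\rm BDI}, or {\rm CII} with $k\geqslant1$ and
$a_n>\frac12$.} Put $\nu_0=(n,n-1,\dots,1)$ and $\omega=(1,\dots,1)$. For large
$N$ the weight $\lambda+N\omega+\rho_\fl$ is dominant. So
\begin{equation}\label{first}
 \lambda+N\nu_0+\rho_\fl\ \longrightarrow\ \lambda+N\omega+\rho_\fl
\end{equation}
is a wall step. Then $N$ rounds lead to $\lambda+\rho_\fl$. In type AIII we also
make $N$ rounds on the negative entries. Again $\nu_0$ is regular and $w=1$.

{\it Case 3: {\rm CII} with $k\geqslant1$ and $a_n=\frac12$.} The last block is
$(1,0)$, and Lemma 2.4.1 does not allow us to create the entry $0$. So we keep it
throughout. Put $\nu_0=(n-1,\dots,1,0)$ and $\omega=(1,\dots,1,0)$. Then
\eqref{first} is still a wall step. Indeed, a root orthogonal to $\nu_0$ is
orthogonal to $\omega$, and a root positive on $\nu_0$ is nonnegative on the
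second weight. Let $b_1,\dots,b_{2n-2}\geqslant1$ be the entries of the first
$n-1$ blocks of $\lambda+\rho_\fl$. We continue in three stages.
\begin{itemize}
\item Raise the upper entry of the last block from $1$ to $k$. These moves are
reverses of rigid steps, by Lemma 2.4.1\,(2).
\item Lower the entries $b_i+N$ to $b_i+k-1$ by rounds. Each move has
$c\geqslant k$, so it is a wall step by Lemma 2.4.1\,(1).
\item Make $k-1$ rounds on all the positive free entries.
\end{itemize}
We arrive at $\lambda+\rho_\fl$. Hence $w$ fixes $\nu_0$, so $w$ is $1$ or the
reflection in the last coordinate. Let $\beta$ and $2\beta$ be the roots of this
reflection. If $\beta$ is noncompact, then $[\fg_\beta,\fg_\beta]=\fg_{2\beta}$
lies in $\fk$. So the reflection belongs to $W_c$ in any case. Since $\lambda$
and $w\lambda$ are both regular and $K$-dominant, $w=1$.
\end{proof}

\sect{3}{The exceptional groups}

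\subsection{Root multiplicities}

There are six exceptional pairs with nonabelian $\fl$.
\[
\begin{array}{lllll}
 &(\fg,\fh)&\Sigma&\text{multiplicities}&[\fl,\fl]\\ \hline
 {\rm FII}&(\mathfrak f_4,\so_9)&BC_1&e_1:8,\ 2e_1:7&\so_7\\
 {\rm EIII}&(\fe_6,\so_{10}+\C)&BC_2&e_1\pm e_2:6,\ e_i:8,\ 2e_i:1&\sll_4\\
 {\rm EIV}&(\fe_6,\mathfrak f_4)&A_2&8&\so_8\\
 {\rm EVI}&(\fe_7,\so_{12}+\sll_2)&F_4&\text{long}:1,\ \text{short}:4&\sll_2^{\,3}\\
 {\rm EVII}&(\fe_7,\fe_6+\C)&C_3&\text{long}:1,\ \text{short}:8&\so_8\\
 {\rm EIX}&(\fe_8,\fe_7+\sll_2)&F_4&\text{long}:1,\ \text{short}:8&\so_8
\end{array}
\]
We do not need the list of their real forms. The following rule, which goes back
to [Oshima-Sekiguchi 1984], replaces it. We call $(m_\alpha^+,m_\alpha^-)$ the
{\it signature} of $\alpha$.

\begin{lem}
Let $\alpha,\beta\in\Sigma$. If $m_\beta^+>0$, then $s_\beta\alpha$ has the
signature of $\alpha$. If $m_\beta^->0$, then $s_\beta\alpha$ has the signature
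of $\alpha$ when $\alpha_\beta$ is even, and the reversed signature when
$\alpha_\beta$ is odd. In particular, if $\beta$ is mixed and $\alpha_\beta$ is
odd, then $\alpha$ is balanced.
\end{lem}

\begin{proof}
The symmetric form $(X,\sigma Y)$ is nondegenerate on each eigenspace of $\theta$
in $\fg_\beta$. Choose $X$ with $\theta X=\varepsilon X$ and $(X,\sigma X)\ne0$.
As $[X,\sigma X]\in\fl\cap\fr=\ft$, there is an $\sll_2$-triple
$(X,\beta^\vee,Y)$ with $Y\in\C\sigma X$. The element $g=e^Xe^{-Y}e^X$ induces
$s_\beta$ on $\ft$. We have $\theta g=g$ if $\varepsilon=1$, and
$\theta g=g\exp(\pi\sqrt{-1}\beta^\vee)$ if $\varepsilon=-1$. So
${\rm Ad}(g):\fg_\alpha\to\fg_{s_\beta\alpha}$ commutes with $\theta$ up to the
factor $\varepsilon^{\alpha_\beta}$.
\end{proof}

For a simple root $\gamma$ of $\Sigma_c^+$, we have
\begin{equation}\label{defect}
 \mu_\gamma=\lambda_\gamma-d(\gamma),\qquad
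 d(\gamma)=2(m_\gamma^++2m_{2\gamma}^+)-\rho_\gamma .
\end{equation}
Since $\lambda_\gamma>0$, it follows from \eqref{even} that
\begin{equation}\label{test}
 d(\gamma)\leqslant2\ \Longrightarrow\ \mu_\gamma\geqslant0.
\end{equation}

We say that $\lambda$ is {\it compactly obstructed} if some simple root $\alpha$
of $\Sigma^+$ has $m_\alpha^-=m_{2\alpha}^-=0$ and $\lambda_\alpha<\rho_\alpha$.
Then $V(\lambda)=0$ by Lemma 1.3.2. If $\lambda$ is not compactly obstructed,
then $\mu_\alpha\geqslant0$ for every simple root with
$m_\alpha^-=m_{2\alpha}^-=0$.

\subsection{Types FII and EIII}

In type FII, one of $e_1$ and $2e_1$ lies in $\Sigma_c$, because
$[\fg_{e_1},\fg_{e_1}]=\fg_{2e_1}$. So $\Lambda^+$ lies in a half-line, and the
Casimir eigenvalue determines $\lambda$. This proves Theorem 1.2.2 for FII.

\begin{prop}
In type {\rm EIII}, $\mu$ is $K$-dominant unless $\lambda$ is compactly
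obstructed.
\end{prop}

\begin{proof}
Let $\alpha=e_1-e_2$ and $\beta=e_2$ be the simple roots of $\Sigma^+$. The
values of $\rho_\gamma$ are as follows.
\[
\begin{array}{c|cccccc}
 \gamma&\alpha&\beta&e_1+e_2&e_1&2e_2&2e_1\\ \hline
 \rho_\gamma&6&10&16&22&5&11
\end{array}
\]
Let $\gamma$ be simple in $\Sigma_c^+$. For the last four roots $d(\gamma)<0$,
whatever the signatures are.

Let $\gamma=\beta$. If $\alpha$ is mixed, then $m_\beta^+=4$ by Lemma 3.1.1. If
$\alpha$ is pure, then $\theta$ is trivial on $\sll_4$, because $\sll_4$ acts
faithfully on $\fg_\alpha$. Since $\fg_\beta$ is the sum of the two inequivalent
four-dimensional $\sll_4$-modules, we then have $m_\beta^+\in\{4,8\}$. If
$m_\beta^+=4$, then $d(\beta)\leqslant2$ and \eqref{test} applies. If
$m_\beta^+=8$, then $\beta$ and $2\beta$ are compact, so $\mu_\beta\geqslant0$.

Let $\gamma=\alpha$. If $m_\alpha^+\leqslant4$, then $d(\alpha)\leqslant2$. If
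$m_\alpha^+=6$, then $\alpha$ is compact, so $\mu_\alpha\geqslant0$. If
$m_\alpha^+=5$, then $\beta$ is balanced. So $\Sigma_c$ is of type $B_2$ or
$BC_2$, with multiplicity $5$ on $e_1\pm e_2$. No symmetric pair has such a root
system: in the table cited in 1.4, this multiplicity is $1$, $2$ or $3$ for $B_2$
and $2$, $4$ or $6$ for $BC_2$.
\end{proof}

\subsection{Types EIV, EVI, EVII and EIX}

Number the simple roots of $F_4$ along the diagram, so that $\alpha_1,\alpha_2$
are long and $\alpha_3,\alpha_4$ are short. We identify $C_3$ with
$\{\alpha_2,\alpha_3,\alpha_4\}$ and $A_2$ with $\{\alpha_3,\alpha_4\}$. Let
$m\in\{4,8\}$ be the multiplicity of the short roots, and put
$\lambda_i=\lambda_{\alpha_i}$. We have $\rho_{\alpha_i}=1$ for $i=1,2$ and
$\rho_{\alpha_i}=m$ for $i=3,4$.

For $\fe_7$ and $\fe_8$ we have $\rank G=\rank K$, so
$\lambda-\rho\in\mathsf P$. A long root of $\Sigma$ is a root of $\fg$. A short
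root is the restriction of a root of twice its square length. Hence, in these
types,
\begin{equation}\label{integral}
 \lambda_1,\lambda_2\in\{1,2,3,\dots\},\qquad
 \lambda_3,\lambda_4\in\{2,4,6,\dots\}.
\end{equation}

We call $\lambda$ {\it special} if the type is EVII or EIX, both $\alpha_2$ and
$\alpha_3$ are noncompact, and $(\lambda_2,\lambda_3)=(1,2)$. Put
$\gamma_0=\alpha_2+\alpha_3$. For special $\lambda$, Lemma 3.1.1 shows that
$\gamma_0=s_{\alpha_2}\alpha_3$ is compact. It is then simple in $\Sigma_c^+$.

\begin{prop}
Assume that $\lambda$ is not compactly obstructed.

{\rm(1)} If $\lambda$ is not special, then $\mu$ is $K$-dominant.

{\rm(2)} Let $\lambda$ be special. Then $\mu_{\gamma_0}=-2$. Every other simple
root $\gamma$ of $\Sigma_c^+$ has $\mu_\gamma\geqslant0$, and
$\mu_\gamma\geqslant2$ if $\gamma$ is not simple in $\Sigma^+$.
\end{prop}

\begin{proof}
The short roots form one $W$-orbit, and $(\alpha_3)_{\alpha_4}=-1$. By Lemma
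3.1.1, they are either all pure or all balanced. Let $\gamma$ be simple in
$\Sigma_c^+$.

If $\gamma$ is long, then $\mu_\gamma=\lambda_\gamma+\rho_\gamma-2$. By
\eqref{integral}, this is nonnegative, and it is at least $2$ if $\gamma$ is not
simple in $\Sigma^+$.

Let $\gamma=\sum c_i\alpha_i$ be short. Then
\[
 \gamma^\vee=2c_1\alpha_1^\vee+2c_2\alpha_2^\vee+c_3\alpha_3^\vee+c_4\alpha_4^\vee,
 \qquad c_3+c_4\geqslant1.
\]
If $\gamma$ is balanced, then $d(\gamma)=m-\rho_\gamma\leqslant0$. So suppose
that $\gamma$ is compact, in which case $d(\gamma)=2m-\rho_\gamma$. If
$c_3+c_4\geqslant2$, then $\mu_\gamma\geqslant\lambda_\gamma>0$, and
$\mu_\gamma\geqslant2$ by \eqref{even}. If $\gamma$ is $\alpha_3$ or $\alpha_4$,
then $\mu_\gamma\geqslant0$ by assumption. Two short roots remain, and
\eqref{defect} gives
\begin{align*}
 \mu_{\alpha_1+\alpha_2+\alpha_3}&=2\lambda_1+2\lambda_2+\lambda_3+4-m\geqslant2,\\
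 \mu_{\gamma_0}&=2\lambda_2+\lambda_3+2-m.
\end{align*}
By \eqref{integral}, the second number is negative only if $m=8$ and
$(\lambda_2,\lambda_3)=(1,2)$. It is then $-2$. Since $\gamma_0$ is compact,
$\alpha_2$ and $\alpha_3$ are both compact or both noncompact. They are not both
compact, as $\gamma_0$ is simple in $\Sigma_c^+$. So $\lambda$ is special.
\end{proof}

\subsection{The special parameters}

\begin{lem}
Let $\lambda$ be special and not compactly obstructed.

{\rm(1)} If the type is {\rm EIX}, $\alpha_1$ is compact and $\lambda_1=1$, then
$V(\lambda)=0$.

{\rm(2)} Otherwise $\mu+\alpha_2$ is a $K$-type of $V(\lambda)$, and
$\lambda+\rho+\alpha_2$ is a vertex.
\end{lem}

\begin{proof}
(1) The Levi subalgebra generated by $\fl$ and
$\pm\alpha_1,\pm\alpha_2,\pm\alpha_3$ has derived algebra $\so_{14}$. Choose
standard coordinates $f_1,f_2,f_3,\varepsilon_1,\dots,\varepsilon_4$ for it, so
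that the $\varepsilon_a$ belong to $\so_8$ and
\[
 \alpha_1=f_1-f_2,\qquad\alpha_2=f_2-f_3,\qquad\alpha_3=f_3 .
\]
Since $\theta=-1$ on $\fg_{\alpha_3}$, it is trivial on $\so_8$. By Lemma 3.1.1,
a root of $\so_{14}$ is compact exactly when its $f_3$-coordinate is zero. Let
$K_1$ be the corresponding Levi subgroup of $K$. It is of type $D_6$, and its
half sum of positive roots is $(5,4,3,2,1,0)$ in the coordinates
$f_1,f_2,\varepsilon_1,\dots,\varepsilon_4$. We have $\mu_{\alpha_1}=0$ and
$\mu_{\gamma_0}=-2$, so $\mu$ has the coordinates $(-1,-1,0,0,0,0)$.

Write $\fu\cap\fs=\fu^+\oplus\fu^-\oplus\fu'$, where $\fu'$ is a $K_1$-module and
the other two summands have the weights
\[
 \fu^+:\ f_3+f_1,\ f_3+f_2,\ f_3\pm\varepsilon_a;\qquad
 \fu^-:\ f_1-f_3,\ f_2-f_3 .
\]
The space $\fu^+$ lies in a twelve-dimensional $K_1$-module $\fs^+$, and
$D=\fs^+/\fu^+$ has the weights $f_3-f_1$ and $f_3-f_2$. The Koszul complex gives
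\[
 \ch S^p(\fu^+)=\sum_i(-1)^i\ch S^{p-i}(\fs^+)\,\ch{\textstyle\bigwedge^i}D .
\]
By \eqref{blattner}, it suffices to prove that
$\chi_1(e^\mu\ch S^b(\fu^-)\ch\bigwedge^iD)=0$ for all $b$ and $i$.

The module $S^b(\fu^-)$ is irreducible for the $SL_2$ of the compact simple root
$\alpha_1$. The factor $e^\mu\ch\bigwedge^iD$ is invariant under $s_{\alpha_1}$.
So we may replace $\ch S^b(\fu^-)$ by its highest term $e^{b(f_1-f_3)}$ inside
$\chi_1$. Every weight that now appears has $f_2$-coordinate $-1$ or $-2$ and
zero $\varepsilon$-coordinates. After we add $(5,4,3,2,1,0)$, its
$f_2$-coordinate equals its $\varepsilon_1$-coordinate or its
$\varepsilon_2$-coordinate. It is singular, so $\chi_1$ kills it.

(2) We first check that $\mu+\alpha_2$ is $K$-dominant. The values
$(\alpha_i)_{\gamma_0}$ are $-2,2,0,-1$ for $i=1,2,3,4$. So
$(\mu+\alpha_2)_{\gamma_0}=0$. Let $\gamma\neq\gamma_0$ be simple in
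$\Sigma_c^+$. If $\gamma$ is not simple in $\Sigma^+$, then
$\mu_\gamma\geqslant2$ and $(\alpha_2)_\gamma\geqslant-2$. If $\gamma=\alpha_4$,
then $\mu_\gamma\geqslant0$ and $(\alpha_2)_\gamma=0$. If $\gamma=\alpha_1$, then
$(\mu+\alpha_2)_\gamma=\lambda_1-2\geqslant0$, since we are not in case (1). By
Lemma 1.3.1\,(3), $\mu+\alpha_2$ is a $K$-type, and
$y=\lambda+\rho+\alpha_2$ lies in $X(\lambda)$.

Let $z=\lambda+\rho+\sum n_i\alpha_i\in X(\lambda)$, with $n_i\in\N$. The
$K$-dominance of $z-2\rho_c$ at $\gamma_0$ reads $-2-2n_1+2n_2-n_4\geqslant0$.
Hence $n_2\geqslant1$, that is, $z\in y+\N\Sigma^+$. Finally, the values
$y_{\alpha_i}$ are $\lambda_1$, $4$, $8$ and $\lambda_4+8$. They are positive, so
$y$ is a vertex.
\end{proof}

\begin{thm}
Let $\fg$ be simple and exceptional, not of type {\rm FII}, and let
$\lambda\in\Lambda^+$.

{\rm(1)} We have $V(\lambda)=0$ if and only if $\lambda$ is compactly obstructed
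or is as in Lemma 3.4.1\,{\rm(1)}.

{\rm(2)} If $V(\lambda)\neq0$, then $X(\lambda)$ has a vertex. It comes from the
$K$-type $\mu+\alpha_2$ if $\lambda$ is special, and from the $K$-type $\mu$
otherwise.

{\rm(3)} If $V(\lambda)\neq0$ and $V(\lambda)|_K\cong V(\lambda')|_K$ with
$\lambda'\in\Lambda^+$, then $\lambda=\lambda'$.
\end{thm}

\begin{proof}
Parts (1) and (2) follow from Lemmas 1.3.1, 1.3.2, 1.4.1 and 3.4.1 and
Propositions 3.2.1 and 3.3.1.

For (3), the $K$-module determines the vertex $y$, and so the chamber and $\rho$.
If $\lambda$ is not special, then $y-\rho=\lambda$ is regular. If $\lambda$ is
special, then $y-\rho=\lambda+\alpha_2$ is orthogonal to $\alpha_3$. Thus $y$
tells us which case occurs, and in both cases it determ$\lambda$.
\end{proof}

Together with 1.4, Theorem 2.4.2 and the case FII in 3.2, this proves Theorem
1.2.2, and hence Theorem C. \hfill Q.E.D.

\subsection*{References}
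\begingroup\small\parindent=0pt\parskip=4pt

{\sf [van den Ban--Flensted-Jensen--Schlichtkrull 1997]} E.\ van den Ban, M.\
Flensted-Jensen and H.\ Schlichtkrull, Harmonic analysis on semisimple symmetric
spaces: a survey of some general results, Proc.\ Sympos.\ Pure Math.\ 61, Amer.\
Math.\ Soc., 1997, 191--217.

{\sf [Bien 1990]} F.\ Bien, $\mathcal D$-modules and spherical representations,
Mathematical Notes 39, Princeton University Press, 1990.

{\sf [Flensted-Jensen 1980]} M.\ Flensted-Jensen, Discrete series for semisimple
symmetric spaces, {\it Ann.\ of Math.} {\bf 111} (1980), 253--311.

{\sf [Helgason 1978]} S.\ Helgason, Differential geometry, Lie groups, and
symmetric spaces, Academic Press, 1978.

{\sf [Helgason 1992]} S.\ Helgason, Some results on invariant differential
operators on symmetric spaces, {\it Amer.\ J.\ Math.} {\bf 114} (1992), 789--811.

{\sf [Knapp-Vogan 1995]} A.\ W.\ Knapp and D.\ A.\ Vogan Jr., Cohomological
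induction and unitary representations, Princeton University Press, 1995.

{\sf [Matsuki 1988]} T.\ Matsuki, A description of discrete series for semisimple
symmetric spaces II, Adv.\ Stud.\ Pure Math.\ 14, 1988, 531--540.

{\sf [Matumoto 2003]} H.\ Matumoto, The edge-of-wedge type embeddings of derived
functor modules for the type A classical groups, arXiv preprint, May 2003.

{\sf [Oshima-Matsuki 1984]} T.\ Oshima and T.\ Matsuki, A description of discrete
series for semisimple symmetric spaces, Adv.\ Stud.\ Pure Math.\ 4, 1984,
331--390.

{\sf [Oshima-Sekiguchi 1984]} T.\ Oshima and J.\ Sekiguchi, The restricted root
system of a semisimple symmetric pair, Adv.\ Stud.\ Pure Math.\ 4, 1984,
433--497.

{\sf [Schlichtkrull 1983]} H.\ Schlichtkrull, The Langlands parameters of
Flensted-Jensen's discrete series for semisimple symmetric spaces, {\it J.\
Funct.\ Anal.} {\bf 50} (1983), 133--150.

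{\sf [Speh-Vogan 1980]} B.\ Speh and D.\ A.\ Vogan Jr., Reducibility of
generalized principal series representations, {\it Acta Math.} {\bf 145} (1980),
227--299.

{\sf [Trapa 2001]} P.\ Trapa, Annihilators and associated varieties of
$A_\fq(\lambda)$ modules for $U(p,q)$, {\it Compositio Math.} {\bf 129} (2001),
1--45.

{\sf [Vogan 1981]} D.\ A.\ Vogan Jr., Representations of real reductive Lie
groups, Progr.\ Math.\ 15, Birkh\"auser, 1981.

{\sf [Vogan 1984]} D.\ A.\ Vogan Jr., Unitarizability of certain series of
representations, {\it Ann.\ of Math.} {\bf 120} (1984), 141--187.

{\sf [Vogan 1988]} D.\ A.\ Vogan Jr., Irreducibility of discrete series
representations for semisimple symmetric spaces, Adv.\ Stud.\ Pure Math.\ 14,
1988.

{\sf [Vogan-Zuckerman 1984]} D.\ A.\ Vogan Jr.\ and G.\ Zuckerman, Unitary
representations with non-zero cohomology, {\it Compositio Math.} {\bf 53} (1984),
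51--90.

\endgroup
\end{document}
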